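# Equilibrium states of frame flows for potentials that vary along the fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatzier and Visscher proved uniqueness of equilibrium states for certain frame flows when the Hölder potential is constant on the fibres of $FM\to SM$. We prove uniqueness for potentials that vary along the fibres. For an ergodic frame flow in dimension at least 4, small oscillation on each fibre suffices. In curvature $-1$ and dimension at least 3, every Hölder potential with $\max\varphi-\min\varphi\le1$ has a unique equilibrium state. The constant $1$ is optimal in every dimension, so uniqueness fails for general Hölder potentials.

## 1. Introduction

Let $M$ be a closed, connected, oriented $C^\infty$ manifold of negative curvature and dimension $n\ge3$. Put $d=n-1$ and $G=SO(d)$. The oriented frame bundle $FM\to SM$ is a principal $G$-bundle, and the frame flow $\mathcal F^t$ commutes with $G$. An *equilibrium state* of $\varphi:FM\to\mathbb R$ is an invariant probability measure maximizing $h_\mu+\int\varphi\,d\mu$. The maximum is the pressure $P(\varphi)$. A unique equilibrium state is automatically ergodic.

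### Known results

Spatzier and Visscher [SV] proved uniqueness and full support for odd $n\ne7$ and Hölder potentials that are **constant on fibres**. They expected the theorem to hold for a more general class of potentials.

The frame flow is ergodic for volume when $n$ is odd and $n\ne7$ [BG], and under pinching assumptions [CLMS] that include constant curvature. A recent preprint [ZZ] shows that strict quarter-pinching suffices.

Climenhaga, Pesin and Zelerowicz [CPZ] proved uniqueness for a class of transitive partially hyperbolic systems and potentials with the Bowen property. Carrasco and Rodriguez Hertz [CRH] treated center isometries with center-constant or geometric potentials. Wang and Wu [WW] allowed sublogarithmic distortion and treated frame flows over certain rank one manifolds; see also [LWW, Wa].

On frame bundles these conditions do not go beyond the fibre-constant case. Indeed, suppose the orbit integrals of $\varphi$ have distortion $o(t)$ on Bowen balls of a fixed radius, even just along a sequence of times. Then
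$$\int\varphi(zg)\,d\mu(z)=\int\varphi\,d\mu\quad\text{for all invariant }\mu,\tag{1}$$
first for $g$ near the identity and hence for all $g\in G$. So $\varphi$ has the same equilibrium states as its fibre average. For $n\ge4$, condition (1) defines a proper closed subspace of potentials, because an invariant measure on an orbit closure above a closed geodesic is not $G$-invariant. I know of no earlier criterion giving uniqueness and full support when (1) fails.

### New results

**Theorem A.** *Let $n\ge4$, and assume that the frame flow is ergodic for volume. For every $\gamma\in(0,1]$ and $R>0$ there is $\varepsilon>0$ with the following property. If $\|\varphi\|_{C^\gamma}\le R$ and the oscillation of $\varphi$ on each fibre is at most $\varepsilon$, then $\varphi$ has a unique equilibrium state, and it has full support.*

For odd $n\ge5$, $n\neq7$, the theorem of [SV] is the case of zero oscillation.

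**Theorem B.** *Let $M$ have curvature $-1$, with $n\ge3$, and let $\varphi:FM\to\mathbb R$ be Hölder. If every equilibrium state of $\varphi$ has entropy greater than $n-2$, then the equilibrium state is unique and has full support. This holds whenever $P(\varphi)>n-2+\max\varphi$, and in particular whenever*
$$\max\varphi-\min\varphi\le1.$$

There is no restriction here on the Hölder exponent or norm. The last assertion follows from $P(\varphi)\ge n-1+\int\varphi\,d\mathrm{vol}>n-2+\max\varphi$.

Both constants in Theorem B are optimal. Suppose that the hyperbolic manifold $M$ contains a closed, embedded, totally geodesic hypersurface $S$ with a unit normal field $\nu$. Such manifolds exist in every dimension [Mi]. Write frames as $(e_0,\dots,e_d)$, with $e_0$ the flow direction. Let $Y_\pm$ be the set of frames based on $S$ with $e_d=\pm\nu$, and put $Y=Y_+\sqcup Y_-$.

**Theorem C.** *Let $c>1$ and $0<\gamma<n-2$. For all large $\Lambda$, the Hölder potential*
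$$\varphi=-\min\{c,\ \Lambda\operatorname{dist}(\cdot,Y)^\gamma\}$$
*has at least two ergodic equilibrium states, of entropy $n-2$. All its equilibrium states are supported on $Y$. For $n\ge5$ there are $C^\infty$ potentials of oscillation $c$ with the same properties.*

I do not improve [SV] for three-manifolds of variable curvature: the proof of Theorem A uses that $G$ is semisimple.

Several ideas are borrowed. Commutator estimates on $G$ come from the Solovay–Kitaev argument [DN]; compare [D2, Va]. Cancellation from non-integrability goes back to Dolgopyat [D1]. Lemma 1 adapts Ledrappier's variational principle [Le]. The renewal mechanism behind Theorem C resembles Hofbauer's examples [Ho].

## 2. Preliminaries

### The symbolic model

We use the standard coding of the geodesic flow [Bo, BR, PP]. There are a mixing two-sided subshift of finite type $(\Sigma,\sigma)$, a Hölder roof $\tau>0$, and a Hölder map $\pi:\Sigma\to SM$ that extends to a bounded-to-one semiconjugacy from the suspension onto the geodesic flow. This semiconjugacy is a measure isomorphism from the suspension of a Gibbs measure $m_*$ to Liouville measure. In curvature $-1$, $m_*$ is the Gibbs measure of $-d\cdot\tau$, which has pressure zero.

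As $\Sigma$ is totally disconnected, $\pi$ lifts to a Hölder map $\mathbf s:\Sigma\to FM$. Define $\alpha:\Sigma\to G$ by $\mathcal F^{\tau(x)}\mathbf s(x)=\mathbf s(\sigma x)\alpha(x)$, and put
$$T(x,g)=(\sigma x,\alpha(x)g),\qquad \alpha_j(x)=\alpha(\sigma^{j-1}x)\cdots\alpha(x).$$

We apply Sinai's reduction twice. Let $x^*$ be $x$ with its past replaced by one depending only on $x_0$. After replacing $\mathbf s(x)$ by $\mathbf s(x)\lim_j\alpha_j(x)^{-1}\alpha_j(x^*)$, the cocycle $\alpha$ depends only on $(x_i)_{i\ge0}$. Next put
$$\hat\Phi(x,g)=\int_0^{\tau(x)}\big(\varphi(\mathcal F^t\mathbf s(x)g)-P(\varphi)\big)dt,\qquad u(x,g)=\sum_{j\ge0}\big(\hat\Phi(T^j(x,g))-\hat\Phi(T^j(x^*,g))\big).$$
Then $\Phi=\hat\Phi-u+u\circ T$ is a function on $X=\Sigma^+\times G$. Both limits converge exponentially, and the Hölder constants of their terms grow at most exponentially. Hence they are Hölder, with a smaller exponent.

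Give $G$ the bi-invariant Hilbert–Schmidt distance. Give $\Sigma^+$ the distance $\lambda^{\min\{i:x_i\ne x'_i\}}$, with $\lambda<1$ chosen so that $\alpha$ is Lipschitz. Use the maximum distance on $X$. For each $\gamma$ there is $\theta>0$ such that $\varphi\mapsto\Phi$ is continuous from $C^\gamma(FM)$ to $C^\theta(X)$. The norm $\|\cdot\|_\theta$ includes the supremum norm. If $\varphi$ is constant on fibres, then $\Phi$ does not depend on $g$.

A bounded-to-one factor map preserves entropy, and invariant measures lift through it. By Abramov's formula, $P(\Phi)=0$, and the equilibrium states of $\varphi$ are exactly the images of the suspended equilibrium states $\mu$ of $(X,T,\Phi)$. Their entropies are $h_\mu(T)/\int\tau\,d\mu$. It therefore suffices to prove uniqueness and full support on $X$.

Since $T$ is isometric on fibres, $h_\mu(T)$ equals the entropy of the projection of $\mu$ to $\Sigma^+$ [LW]. So entropy is upper semicontinuous, and equilibrium states exist.

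### Transfer operators

All words and concatenations below are admissible, and $S_j$ denotes a Birkhoff sum. For a word $w$ of any length $j$, summing a geometric series gives
$$\operatorname{dist}(\alpha_j(wx),\alpha_j(wx'))\le C\operatorname{dist}(x,x').\tag{2}$$
Thus the inverse branches of all the $T^j$ have a common Lipschitz constant $C_0$.

In Theorems A and B the frame flow is ergodic, so $T$ is topologically transitive. With (2), this shows that **the iterated preimages of every point are dense in $X$**.

Put
$$Lf(z)=\sum_{Tz'=z}e^{\Phi(z')}f(z'),\qquad A(w)=\sup_{[w]\times G}e^{S_{|w|}\Phi},\qquad a_k=\max_{j\le k}\sum_{|w|=j}A(w).$$
Pairing inverse branches gives
$$\|L^jf\|_\theta\le C(j+1)\|L^j1\|_\infty\|f\|_\theta.\tag{3}$$

For $|w|=j$, the set $[w]\times G$ is covered by $O_\epsilon(1)$ Bowen balls of length $j$ and radius $\epsilon$. So $\sum_{|w|=j}A(w)$ has exponential growth rate $P(\Phi)$, and the same holds for any Hölder potential. By evaluating on an $\epsilon$-net,
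$$\|L^j1\|_\infty\le\sum_{|w|=j}A(w)\le C_\epsilon e^{Cj\epsilon^\theta}\|L^j1\|_\infty.$$
Hence $a_k=e^{o(k)}$, and $L$ has spectral radius $1$ on $C(X)$.

**Lemma 1.** *Suppose that $LH=H$ for a continuous $H>0$, and that $L^*$ fixes at most one probability measure. Then $\Phi$ has a unique equilibrium state, and it has full support.*

*Proof.* Let $\mu$ be invariant. Write $g_j$ for the fibre coordinate of $T^j(x,g)$ and $\mathsf H$ for Shannon entropy. We claim that
$$h_\mu(T)=\mathsf H(x_0\mid x_1^\infty,g_1).\tag{4}$$
The inequality $\ge$ is clear. For the converse, take finite partitions $\mathcal Q,\mathcal R$ of $G$, where $\mathcal Q$ has boundary null for the law of $g_0$ and $\mathcal R$ has diameter at most $\delta$. For $j<l$, the data $(x_{j+1}^\infty,\mathcal R(g_l))$ determine $g_{j+1}$ to within $\delta$. They therefore determine $\mathcal Q(g_{j+1})$ with error probability $o_\delta(1)$. The chain rule and Fano's inequality give
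$$lh_\mu(T)-\log|\mathcal R|\le\sum_{j<l}\mathsf H(x_j\mid x_{j+1}^\infty,\mathcal R(g_l))\le l\big(\mathsf H(x_0\mid x_1^\infty,\mathcal Q(g_1))+o_\delta(1)\big).$$
Let $l\to\infty$, then $\delta\to0$, and then refine $\mathcal Q$. This proves (4).

Put $p=e^\Phi H/(H\circ T)$, so that $\sum_{Tz'=z}p(z')=1$. Let $J(z')$ be the conditional $\mu$-probability of $z'$ given $Tz'$. By (4),
$$h_\mu(T)+\int\Phi\,d\mu=\int\sum_{Tz'=z}J(z')\log\frac{p(z')}{J(z')}\,d\mu(z)\le0,$$
with equality only if $J=p$. Thus $\mu/H$ is fixed by $L^*$ whenever $\mu$ is an equilibrium state, and uniqueness follows. The support of a fixed measure is closed under taking preimages, so it is $X$. ∎

### Frequencies on $G$

Write $U_gf(g')=f(g^{-1}g')$. Let $E_{ij}$ generate the rotations of the $(i,j)$ coordinate plane, and put $E=E_{12}$. For an irreducible representation $\rho$, let $|\rho|=\|d\rho(E)\|$. This is the absolute value of the first entry of its highest weight.

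Let $\mathcal P_N\subset L^2(G)$ be spanned by the matrix coefficients with $|\rho|\le N$, and let $\Pi_N$ be the orthogonal projection onto it. These spaces are invariant under translations and complex conjugation, and
$$\mathcal P_N\mathcal P_{N'}\subset\mathcal P_{N+N'},\qquad \mathcal P_N^\perp\mathcal P_{N'}\subset\mathcal P_{N-N'}^\perp,\tag{5}$$
$$\|U_gf-f\|_2\le CN\operatorname{dist}(g,1)\|f\|_2\qquad(f\in\mathcal P_N).\tag{6}$$
The probability density $K_N$ proportional to $(d+\operatorname{tr}g)^{\lfloor N\rfloor}$ lies in $\mathcal P_N$ and has Gaussian concentration at scale $N^{-1/2}$. Hence
$$\|f-\Pi_Nf\|_2\le\|f-f*K_N\|_\infty\le CN^{-\theta/2}\|f\|_\theta.\tag{7}$$

## 3. Proof of Theorem A

Bounded subsets of $C^\gamma$ are precompact in $C^{\gamma/2}$. So it suffices to prove the conclusion in a neighbourhood of each fibre-constant potential $\varphi_0$, for every Hölder exponent.

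Let $\Phi_0$ be the corresponding function on $\Sigma^+$, and let $L_0$ be its transfer operator on $X$. By the Ruelle–Perron–Frobenius theorem, after adding one fixed coboundary to all potentials we have $L_01=1$. Let $m_0$ be the Gibbs measure of $\Phi_0$ and put $m=m_0\times\mathrm{Haar}$. Then $L_0$ is the adjoint of $f\mapsto f\circ T$ in $L^2(m)$.

### A weak Poincaré inequality

**Lemma 2.** *For $d\ge3$ there are $\epsilon_0,A_0,C>0$ such that, for every symmetric $\epsilon_0$-dense set $\mathcal S\subset G$, every $N\ge2$ and every $f\in\mathcal P_N$ of mean zero,*
$$\|f\|_2\le C(\log N)^{A_0}\sup_{g\in\mathcal S}\|U_gf-f\|_2.$$

*Proof.* Each $E_{ij}$ is a Lie bracket. So an element $\epsilon$-close to $1$ is, up to $O(\epsilon^{3/2})$, a product of $\dim G$ commutators of elements $O(\sqrt\epsilon)$-close to $1$. Moving these elements by $\epsilon$ changes each commutator by $O(\epsilon^{3/2})$. Therefore, if the words in $\mathcal S$ of length at most $l$ are $\epsilon$-dense, those of length at most $(4\dim G+1)l$ are $C\epsilon^{3/2}$-dense. For small $\epsilon_0$, iteration shows that the words of length $O(\log^{A_0}(1/\epsilon))$ are $\epsilon$-dense.

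Since $\int U_gf\,dg=0$, some $g$ satisfies $\|U_gf-f\|_2\ge\|f\|_2$. Approximate $g$ by a word to within a small multiple of $1/N$, and use (6) and the triangle inequality. ∎

**Lemma 3.** *There are $\ell,A_1,b,C>0$ such that, for $k>\ell$ and real $f,f'\in C^\theta(X)$,*
$$\operatorname{Var}_mf\le Ck^{A_1}\int|f-f'\circ T^k|^2dm+Ce^{-bk}\|f\|_\theta^2.$$

*Proof.* We first show that $L_0^ju\to\int u\,dm$ uniformly for every continuous $u$. By (2) and bounded distortion of $\Phi_0$, the sequence $L_0^ju$ is equicontinuous. The Jacobs–de Leeuw–Glicksberg theorem [dLG] then splits $C(X)$ into the functions whose iterates tend to zero and the closed span of the eigenfunctions with eigenvalues of modulus one.

Suppose that $L_0u=\zeta u$ with $|\zeta|=1$. The maximum set of $|u|$ is closed under preimages, so $|u|$ is constant, and strict convexity gives $u=\zeta\,u\circ T$. By transitivity the eigenspace is one-dimensional. Right translations act on it by a character of $G$, which is trivial since $d\ge3$. So $u$ is a function on the mixing shift $\Sigma^+$, and it is constant. This proves the convergence. In particular, every nonempty open set $O$ satisfies $T^jO=X$ for all large $j$.

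It follows that there is $\ell$ such that, for all words $p$ and all $q\in\Sigma^+$,
$$\{\alpha_{|p|+\ell}(pwq):|w|=\ell\}\ \text{ is $\epsilon_0$-dense in }G.\tag{8}$$
Indeed, $\alpha_{|p|+\ell}(pwq)=\alpha_\ell(wq)\alpha_{|p|}(pwq)$. By (2), fixing a bounded number of initial letters of $w$ fixes the second factor to within $\epsilon_0/2$. For large $\ell$, the first factor still ranges over an $\epsilon_0/2$-dense set.

For each word $p$ of length $k-\ell$, choose $x_p\in[p]$ and put $f_p=f(x_p,\cdot)$. Define $f^\circ(x,g)=f_p(g)$ for $x\in[p]$. Since $\|f-f^\circ\|_\infty\le C\lambda^{\theta k}\|f\|_\theta$, we may replace $f$ by $f^\circ$ in the variance and in the integral. Put
$$e(p,q)=\max_{|w|=\ell}\|U_{\alpha_k(pwq)}f_p-f'(q,\cdot)\|_2.$$
The Gibbs property gives
$$\sum_pm_0[p]\int e(p,q)^2\,dm_0(q)\le C\int|f^\circ-f'\circ T^k|^2dm.$$

By (8), the elements $\alpha_k(pwq)^{-1}\alpha_k(pw'q)$ form a symmetric $\epsilon_0$-dense set. Each moves $f_p$ by at most $2e(p,q)$. Also, the mean of $f_p$ differs from $c(q)=\int f'(q,g)\,dg$ by at most $e(p,q)$. Lemma 2 and (7), with $N=e^k$, give
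$$\|f_p-c(q)\|_2\le Ck^{A_0}e(p,q)+Ce^{-\theta k/2}\|f\|_\theta.$$
For every $q$ we have $\operatorname{Var}_mf^\circ\le\sum_pm_0[p]\|f_p-c(q)\|_2^2$. Integrating over $q$ finishes the proof. ∎

### Induction on time

Lemma 3 does not supply a spectral gap to perturb. Instead we show that bounded partition functions up to time $t$ force mixing at time $t$, and that this mixing controls time $t+1$.

Let $\Phi=\Phi_0+\psi$, with $P(\Phi)=0$ and $\|\psi\|_\theta\le\eta\le1$. Put $W_j=e^{S_j\psi}$, so that $L^jf=L_0^j(W_jf)$. For words $p$ and $g\in G$, define
$$H_j=L^j1,\qquad Z_j(p,g)=\frac1{m_0[p]}\int_{[p]}W_j(T^{|p|}(x,g))\,dm_0(x).$$
Consider the hypothesis
$$\tfrac12\le H_j\le2\quad\text{and}\quad\tfrac12\le Z_j\le2\quad\text{everywhere, for all }j\le t.\tag{$I_t$}$$
In the rest of this section, constants do not depend on $t$, $\eta$ or $\psi$.

**Lemma 4.** *For every $B$ there are $t_0$ and $\eta_0>0$ with the following property. If $t\ge t_0$, $\eta\le\eta_0$ and $(I_t)$ holds, then for each real $f\in C^\theta(X)$ there is a number $c_t(f)$ with*
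$$\|L^tf-c_t(f)H_t\|_\infty\le2t^{-B}\|f\|_\theta.$$

*Proof.* For $j\le t$, define the probability measures
$$\mu_j=\frac{H_jW_{t-j}\,m}{\int H_t\,dm}.$$
If $F\ge0$ depends only on $(x_0,\dots,x_{l-1},g)$, then
$$\tfrac18e^{-\eta l}\int F\,dm\le\int F\,d\mu_j\le8e^{\eta l}\int F\,dm.\tag{9}$$
To see this, bound the product of the first $\min(l,t-j)$ factors of $W_{t-j}$ by $e^{\pm\eta l}$. The remaining factors average, over each cylinder of length $l$, to a value of some $Z_i$ with $i\le t$.

Assume that $\|f\|_\theta\le1$. Put $f_j=L^jf/H_j$ and $V_j=\operatorname{Var}_{\mu_j}f_j$. Then $|f_j|\le1$, and $\|f_j\|_\theta\le Ct$ by (3). For $j+k\le t$, duality gives $T^k_*\mu_j=\mu_{j+k}$ and
$$\int f_j\,(F\circ T^k)\,d\mu_j=\int f_{j+k}F\,d\mu_{j+k}$$
for all bounded $F$. So $f_{j+k}\circ T^k$ is a conditional expectation of $f_j$, and
$$V_j-V_{j+k}=\int|f_j-f_{j+k}\circ T^k|^2d\mu_j\ge0.$$

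By (2), this integrand is within $Ct\lambda^{\theta k}$ of a nonnegative function of $(x_0,\dots,x_{2k-1},g)$. Likewise, $|f_j-\int f_j\,dm|^2$ is within $Ct\lambda^{\theta k}$ of a nonnegative function of $(x_0,\dots,x_{k-1},g)$. We may assume that $e^{-b}\ge\lambda^\theta$. Applying (9), Lemma 3, and (9) again, we get
$$V_j\le Ck^{A_1}e^{3\eta k}\big(V_j-V_{j+k}+t^2e^{-bk}\big).$$

Take $k=\lceil K\log t\rceil$ and $\eta_0=1/(12K)$. For large $t$ the prefactor is at most $\sqrt t$, so
$$V_{j+k}\le(1-t^{-1/2})V_j+t^{2-bK}.$$
Iterating, and using that $V_j$ is nonincreasing, gives
$$V_t\le(1-t^{-1/2})^{\lfloor t/k\rfloor}+t^{3-bK}.$$

Put $c_t(f)=\int f_t\,d\mu_t$. We have $\mu_t\ge m/4$, and small balls of radius $r$ have $m$-measure at least $r^D$ for a fixed $D$. If $|f_t-c_t(f)|>t^{-B}$ at some point, the Hölder bound therefore gives $V_t\ge C^{-1}t^{-2B-(B+1)D/\theta}$. This is impossible when $K$, and then $t_0$, are large enough. ∎

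Fix $B=2+3(\dim G+1)/\theta$, and assume the hypotheses of Lemma 4. Taking $f=L1$ shows that $H_{t+1}/H_t$ has oscillation $O(t^{-2})$. Since $L$ is positive with spectral radius $1$, this ratio has minimum at most $1$ and maximum at least $1$. Hence
$$H_{t+1}=H_t+O(t^{-2}).\tag{10}$$

Next fix $p$ and $g$. Let $\chi$ be a probability density on $G$, supported within $\delta=t^{-3/\theta}$ of $g$, with Lipschitz norm $O(\delta^{-\dim G-1})$. Put $f=L_0^{|p|}(1_{[p]}\chi)/m_0[p]$. By (2) and the Gibbs property, $\|f\|_\theta\le Ct^{B-2}$, uniformly in $p$. Since $T$ is isometric on fibres, for $j\le t+1$ we have
$$\int L^jf\,dm=\int\chi(g')Z_j(p,g')\,dg'=Z_j(p,g)\,(1+O(t^{-2})).$$
Lemma 4 gives $L^tf=cH_t+O(t^{-2})$, and integration shows that $c=O(1)$. Applying $L$ and using (10), we obtain $L^{t+1}f=L^tf+O(t^{-2})$. Therefore $Z_{t+1}=Z_t+O(t^{-2})$.

The ratios $H_{t+1}/H_t$ and $Z_{t+1}/Z_t$ also lie trivially in $[e^{-\eta},e^\eta]$. So there is $C_*$ such that, for all $t\ge0$ and $\eta\le\eta_0$, hypothesis $(I_t)$ implies
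$$|\log(H_{t+1}/H_t)|,\ |\log(Z_{t+1}/Z_t)|\le\min\{\eta,\ C_*(t+1)^{-2}\}.$$
Choose $\eta$ so small that the right side sums over $t\geq0$ to less than $\log2$. Since $H_0=Z_0=1$, induction proves $(I_t)$ for every $t$.

Thus $H_t$ converges uniformly to a function $H\ge1/2$ with $LH=H$. If a probability measure $\nu$ is fixed by $L^*$, then $\nu(H_t)=1$. Lemma 4 then gives $\nu(f)=\lim c_t(f)$ for every $f\in C^\theta$, so $\nu$ is unique. Lemma 1 proves Theorem A. ∎

## 4. Proof of Theorem B

We show that $L$ damps high frequencies in the fibre. Holonomy gains almost a factor $N^{-1}$ at frequency $N$. Weights of dimension $s$ lose a factor $N^{d-s}$. The gain wins when $s>d-1=n-2$.

### An oscillatory integral

For $u\in\mathbb R^d\setminus\{0\}$, let $R_u$ be the reflection in $u^\perp$. Put $R_0=R_{(1,0,\dots,0)}$ and $Q(u)=R_0R_u\in G$. The operator below is a localized Knapp–Stein intertwining operator.

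**Lemma 5.** *Let $\chi\in C_c^\infty(0,\infty)$ and $0<\beta<1$. Convolution with $\chi(|u|)U_{Q(u)}$ has norm at most $CN^{-\beta}$ on $L^2(\mathbb R^d;\mathcal P_N^\perp)$.*

*Proof.* For irreducible $\rho$, put $D_\rho=(1+|d\rho(E)|)^{-\beta}$. We first prove, by induction on $d$, that
$$\operatorname{tr}D_\rho/\dim\rho\le C(1+|\rho|)^{-\beta}.\tag{11}$$
This is trivial for $d=2$. For $d=3$ it follows by summing over the weights $-|\rho|,\dots,|\rho|$.

For $d\ge4$, let $(l_1,l_2,\dots)$ be the highest weight. By the branching rule [GW, §8.1], the restriction to $SO(d-1)$ contains each interlacing highest weight $(l'_1,l'_2,\dots)$ once. With the other entries fixed, $l'_1$ ranges over the integers in $[\,|l_2|,l_1]$. By Weyl's formula, the dimension of the constituent increases with $l'_1$. So the dimension-weighted average of $(1+l'_1)^{-\beta}$ is at most its uniform average over $\{0,\dots,l_1\}$, which is $O((1+l_1)^{-\beta})$. This proves (11).

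By Plancherel, it suffices to bound
$$I=\int_{\mathbb R^d}\chi(|u|)e^{i\omega\cdot u}\rho(Q(u))\,du$$
by $C(1+|\rho|)^{-\beta}$, uniformly in $\omega$. We use the formula
$$\int_{\mathbb R^d}F(u)\,du=c_d\int_G\int_{\mathbb R^2}F(gv)|v|^{d-2}\,dv\,dg.$$
Here $Q(gv)=g'e^{-2(\arg v)E}g^{-1}$, where $g'=R_0gR_0$ is also Haar distributed.

On the eigenspace $d\rho(E)=il$, the inner integral of the middle factor is the scalar
$$\int_{\mathbb R^2}\chi(|v|)|v|^{d-2}e^{i(\omega\cdot gv-2l\arg v)}\,dv.$$
The Hessian of $\arg v$ has determinant $-|v|^{-4}\ne0$. By stationary phase [St, Ch. VIII], this integral is $O((1+|l|)^{-1})$, uniformly in the linear term. Consequently,
$$|\langle Iv_1,v_2\rangle|\le C\int_G\|D_\rho^{1/2}\rho(g)^{-1}v_1\|\,\|D_\rho^{1/2}\rho(g')^{-1}v_2\|\,dg\le C\frac{\operatorname{tr}D_\rho}{\dim\rho}\|v_1\|\|v_2\|,$$
by Cauchy–Schwarz and Schur's lemma. Now apply (11). ∎

### Holonomy and non-concentration

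**Lemma 6.** *Under the hypotheses of Theorem B, there are $k_0,K_0,c_1,\delta_0>0$ and $s\in(d-1,d)$ with the following property. Let $k>k_0$ and $x\in\Sigma^+$. Let $V,W$ be sets of words of length $k$, with all $vwx$ admissible. Assume that the words in $V$ share their last $k_0$ letters and that those in $W$ share their first $k_0$ letters. Then there are $\xi_v^-,\xi_w^+\in\mathbb R^d$ and $g_v,g'_w\in G$ such that:*

*(a) $C^{-1}\le|\xi_w^+-\xi_v^-|\le C$, and $\alpha_k(vwx)=g'_wQ(\xi_w^+-\xi_v^-)g_v+O(\lambda^k)$.*

*(b) Suppose that $\delta\le\delta_0$ and $k\ge K_0\log(1/\delta)$, and give each word $w$ the weight $A(w)$. After discarding words of total weight at most $C\delta^{c_1}a_k$ from $W$, the words with $\xi_w^+$ in any given $\delta$-ball have total weight at most $C\delta^sa_k$. The same holds for $V$ and $\xi_v^-$.*

*Proof.* (a) The shared letters define a cylinder $\mathcal C\subset\Sigma$ in the coordinates $-k_0,\dots,k_0-1$. Take $k_0$ so large that $\mathbf s|_{\mathcal C}$ lifts to a small set of frames of $\mathbb H^n$, and that the lifted geodesics stay close for as long as their codes agree. For each of the finitely many cylinders $\mathcal C$, choose upper half-space coordinates in which the forward and backward endpoints $\xi^\pm$ lie in disjoint compact subsets of $\mathbb R^d$.

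Transport the normal vectors of a frame to either end of its geodesic, and rescale them to Euclidean length one. This gives matrices $e^\pm\in O(d)$. Along a semicircle, the normal vector in the plane of the semicircle is reversed and the perpendicular ones are unchanged. So
$$e^+=R_{\xi^+-\xi^-}e^-.$$
Reflecting the coordinates if necessary, we may assume that $\det e^-=1$. Forward asymptotic frames have the same $(\xi^+,e^+)$, and backward asymptotic frames have the same $(\xi^-,e^-)$.

Extend each $v$ to a left-infinite word, and let $z_{vw}\in\mathcal C$ have this past and the future $wx$. Since $\alpha$ depends only on the future, the data $(\xi^+,e^+)$ of $\mathbf s(z_{vw})$ depend only on $w$. Call them $(\xi^+_w,e_w^+)$. Fix $w_*\in W$, and let $(\xi_v^-,e_v^-)$ be the backward data of $\mathbf s(z_{vw_*})$. Put
$$g=\lim_{j\to\infty}\alpha_j(\sigma^{-j}z_{vw})\alpha_j(\sigma^{-j}z_{vw_*})^{-1}=\alpha_k(vwx)\alpha_k(vw_*x)^{-1}+O(\lambda^k).$$
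The frames $\mathbf s(z_{vw})g$ and $\mathbf s(z_{vw_*})$ are backward asymptotic, up to a time shift. Hence $g=(e_w^+)^{-1}R_{\xi_w^+-\xi_v^-}e_v^-$. This gives (a), with $g'_w=(e_w^+)^{-1}R_0$ and $g_v=e_v^-\alpha_k(vw_*x)$.

(b) The equilibrium states of $\Phi$ form a compact set on which $h_\mu=-\int\Phi\,d\mu$ is continuous. So we can choose $d-1<s<s'<d$ with $\int(\Phi+s'\tau)\,d\mu<0$ for all of them. In pressure computations we replace $\tau$ by a cohomologous function on $\Sigma^+$.

For some $q>0$,
$$P\big(\Phi+q(\Phi+s'\tau)\big)<0.$$
Otherwise the equilibrium states $\mu_q$ of these potentials would satisfy $\int(\Phi+s'\tau)\,d\mu_q\ge0$. As $q\to0$ they would accumulate on an equilibrium state of $\Phi$, a contradiction. Write $\tau(u)$ for the maximum of $S_{|u|}\tau$ on $[u]$. It follows that
$$\sum_{\text{all words }u}A(u)^{1+q}e^{qs'\tau(u)}<\infty.\tag{12}$$

For $K_0$ large, each $w\in W$ has a shortest prefix $u$ with $\tau(u)\ge\log(1/\delta)$, and then $\tau(u)=\log(1/\delta)+O(1)$. The words with prefix $u$ have total weight at most $A(u)a_k$. Discard them if $A(u)>\delta^s$. By (12), the discarded weight is at most
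$$a_k\delta^{-qs}\sum_uA(u)^{1+q}\le Ca_k\delta^{q(s'-s)},$$
where the sum runs over these shortest prefixes.

It remains to show that only $O(1)$ prefixes contribute to a given $\delta$-ball. The sets $\mathcal C\cap[u]$ are disjoint, and each has $m_*$-measure comparable to $\delta^d$. The forward endpoints of each form a set of diameter $O(\delta)$, because the corresponding geodesics stay close for time $\log(1/\delta)-O(1)$. Finally, the image of $m_*|_{\mathcal C}$ under $\xi^+$ is at most a constant times Lebesgue measure, because $m_*$ codes Liouville measure. These facts give the bound. For $V$, use suffixes and backward endpoints. ∎

### Decay of high frequencies

For large $N$, define $\tilde\Phi$ by the fibrewise convolution $e^{\tilde\Phi}=e^\Phi*K_{\sqrt N}$, and let $\tilde L$ be its transfer operator. Then $\|\tilde\Phi\|_\theta\le C$ and $\|\tilde\Phi-\Phi\|_\infty\le CN^{-\theta/4}$. Put
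$$\|f\|_*=\sup_x\|f(x,\cdot)\|_{L^2(G)}.$$
For $j=O(\log N)$ we have $a_j=N^{o(1)}$, and $e^{S_j\tilde\Phi}\le2A(w)$ on $[w]\times G$ when $|w|=j$. So $\tilde L^j$ has norm at most $N^{o(1)}$ for both $\|\cdot\|_*$ and $\|\cdot\|_\theta$. By (5), it moves fibre frequencies by at most $j\sqrt N$.

**Lemma 7.** *There is $\kappa_0>0$ such that, for every $B$, there is $K$ with the following property. If $N$ is large, $k=\lceil K\log N\rceil$, and $f(x,\cdot)\perp\mathcal P_{N/2}$ for all $x$, then*
$$\|\tilde L^{2k}f\|_*\le N^{-\kappa_0}\|f\|_*+N^{-B}\|f\|_\theta.$$

*Proof.* Fix $x$ and a unit vector $\zeta\in L^2(G)$. Then
$$\langle\tilde L^{2k}f(x,\cdot),\zeta\rangle=\sum_{|v|=|w|=k}\big\langle U_{\alpha_k(vwx)}(e^{S_k\tilde\Phi}f)(vwx,\cdot),\ \zeta_w\big\rangle,$$
where $\zeta_w=e^{S_k\tilde\Phi(wx,\cdot)}U_{\alpha_k(wx)}^{-1}\zeta$ has norm at most $2A(w)$.

Fix $\beta\in(d-s,1)$ and a small $\epsilon>0$, and put $l=\lceil\epsilon\log N\rceil$. Group the terms by the last $k_0$ letters of $v$ and the first $l$ letters of $w$. There are $O(N^{C_1\epsilon})$ groups, with $C_1$ depending only on the alphabet. Each group is a product $V\times W$ as in Lemma 6. In each group choose $w_*$ and put $f_v=(e^{S_k\tilde\Phi}f)(vw_*x,\cdot)$. Then
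$$f_v\perp\mathcal P_{N/4},\qquad\|f_v\|_2\le2A(v)\|f\|_*,\qquad\|f_v\|_\theta\le CkA(v)\|f\|_\theta.$$

We make three replacements. First replace $(e^{S_k\tilde\Phi}f)(vwx,\cdot)$ by $f_v$; by (2), the two Birkhoff sums differ by $O(\lambda^{\theta l})$. Next replace $\alpha_k(vwx)$ by the product in Lemma 6(a). Finally replace $f_v$ by $\Pi_{N_1}f_v$, where $N_1=N^{2(B+1)/\theta}$, using (7). The total error over all groups is at most
$$Ca_k^2\big(\lambda^{\theta l}\|f\|_*+k(\lambda^{\theta k}+N^{-B-1})\|f\|_\theta\big).\tag{13}$$

Split $\Pi_{N_1}f_v$ into $O(\log N)$ dyadic pieces $f_{v,N'}\in\mathcal P_{2N'}\cap\mathcal P_{N'}^\perp$, with $N/4\le N'\le N_1$. Fix $N'$ and put $\delta=(N')^{-1-\epsilon}$. If $K$ is large, Lemma 6(b) applies. Discarding the exceptional words costs $C\delta^{c_1}a_k^2\|f\|_*$ per group.

Now average the points $\xi_v^-$ and $\xi_w^+$ over their $\delta$-balls. By (6), this costs $CN'\delta\,a_k^2\|f\|_*$ over all groups together. The sum over one group becomes
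$$\iint\langle U_{Q(\xi'-\xi)}\mathbf f(\xi),\mathbf z(\xi')\rangle\,d\xi\,d\xi',$$
where
$$\mathbf f=\sum_v\frac{1_{B(\xi_v^-,\delta)}}{|B(0,\delta)|}U_{g_v}f_{v,N'},\qquad \mathbf z=\sum_w\frac{1_{B(\xi_w^+,\delta)}}{|B(0,\delta)|}U_{g'_w}^{-1}\zeta_w.$$
We have $\|\mathbf z\|_{L^1}\le2a_k$, and $\|\mathbf z\|_{L^\infty}\le C\delta^{s-d}a_k$ by Lemma 6(b). So $\|\mathbf z\|_{L^2}\le C\delta^{(s-d)/2}a_k$. The same bound, multiplied by $\|f\|_*$, holds for $\mathbf f$. Apply Lemma 5 with a fixed $\chi$ equal to $1$ on all relevant distances. The double integral is then at most $C(N')^{-\beta}\delta^{s-d}a_k^2\|f\|_*$.

Altogether, for small $\epsilon$, the coefficient of $\|f\|_*$ is at most
$$N^{o(1)}\Big(\lambda^{\theta l}+N^{-\epsilon}+N^{C_1\epsilon}\big(N^{-c_1}+N^{-\beta+(1+\epsilon)(d-s)}\big)\Big).$$
Since $\beta>d-s$, we can fix $\epsilon$ and $\kappa_0>0$, independently of $B$ and $K$, so that this is at most $N^{-\kappa_0}$ for large $N$. For large $K$, the coefficient of $\|f\|_\theta$ in (13) is at most $N^{-B}$. ∎

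Let $\omega_u$ denote the modulus of continuity of $u$.

**Lemma 8.** *There are $\kappa\in(0,\theta/2]$ and $K_1$ such that, for every small $r$, some $j\le K_1\log(1/r)$ satisfies*
$$\omega_{L^ju}(r)\le r^\kappa\|u\|_\infty+2a_j\,\omega_u(r^2)\quad\text{for all real }u\in C(X).$$

*Proof.* Normalize $\|u\|_\infty=1$. The function $f(z)=\inf_{z'}\big(u(z')+2r^{-2}\operatorname{dist}(z,z')\big)$ satisfies $\|f\|_\infty\le1$, $\operatorname{Lip}f\le2r^{-2}$ and $\|u-f\|_\infty\le\omega_u(r^2)$. So it suffices to prove $\omega_{L^jf}(r)\le r^\kappa$.

By Sobolev embedding, there is $D_1$ such that $\|F\|_\infty+\operatorname{Lip}F\le N^{D_1}\|F\|_2$ for large $N$ and $F\in\mathcal P_{2N}$. Define $N$ by $r=N^{-D_1-2}$. Write $f=f'+f''$, with $f'=\Pi_Nf$ fibrewise. For $i=O(\log N)$:

- $\tilde L^if'$ lies fibrewise in $\mathcal P_{2N}$ and has fibre Lipschitz constant at most $N^{D_1+1}$;
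- $\tilde L^if''$ is fibrewise orthogonal to $\mathcal P_{N/2}$, and $\|\tilde L^if''\|_\theta\le r^{-4}$.

There is $D_2=D_2(d,\theta)$ such that $\|F\|_\theta\le r^{-4}$ and $\|F\|_*\le N^{-D_2}$ imply $\|F\|_\infty\le1/N$. Choose an integer $p$ with $p\kappa_0\ge D_2+1$. Apply Lemma 7 $p$ times, with $B=p\kappa_0+4(D_1+2)$. For $j_1=2kp$ this gives
$$\|\tilde L^{j_1}f''\|_*\le(p+1)N^{-p\kappa_0},\qquad\text{and so}\qquad\|\tilde L^{j_1}f''\|_\infty\le1/N.$$
Also $\|(L^{j_1}-\tilde L^{j_1})f\|_\infty\le N^{-\theta/4+o(1)}$. Hence $L^{j_1}f$ varies by at most $N^{-\theta/5}$ between points of one fibre at distance at most $C_0r$. By (3), its $C^\theta$ norm is at most $r^{-3}$.

Now apply $L^{j_2}$, where $j_2=O(\log N)$ satisfies $\lambda^{\theta j_2}\le r^4$. Paired preimages of $r$-close points have base distance at most $\lambda^{j_2}$ and fibre distance at most $C_0r$. Therefore
$$\omega_{L^{j_1+j_2}f}(r)\le N^{o(1)}(N^{-\theta/5}+r+r^\theta)\le r^\kappa$$
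for a fixed small $\kappa>0$. ∎

### End of the proof

For real $f\in C^\theta$ and $0<\varsigma<1$, put $u=\sum_{i\ge0}\varsigma^iL^if$. This lies in $C^\theta$ by (3), and
$$u=\varsigma^jL^ju+\sum_{i<j}\varsigma^iL^if.$$
By Lemma 8, (3) and $a_j=e^{o(j)}$, there is $r_0>0$, independent of $f$ and $\varsigma$, such that
$$\omega_u(r)\le r^\kappa(\|u\|_\infty+\|f\|_\theta)+r^{-\kappa/4}\omega_u(r^2)\qquad(r\le r_0).$$
Assume that $r_0^{\kappa/4}\le1/2$. Divide by $r^{\kappa/2}$ and take the supremum, which is finite. The last term is absorbed, leaving
$$\sup_{r\le r_0}r^{-\kappa/2}\omega_u(r)\le2(\|u\|_\infty+\|f\|_\theta).\tag{14}$$

Take $f=1$. Then $\varsigma Lu=u-1\le(1-1/\|u\|_\infty)u$. Since the spectral radius is $1$, we get $\|u\|_\infty\ge1/(1-\varsigma)$. By (14) and Arzelà–Ascoli, $u/\|u\|_\infty$ has a uniform limit point $H\ge0$ as $\varsigma\to1$, with $LH=H$ and $\max H=1$. The zero set of a nonnegative fixed function of $L$ is closed under preimages, so it is empty or all of $X$. Thus $H>0$. The same observation, applied to $H'-(\min H'/H)H$, shows that every real continuous fixed function $H'$ is a multiple of $H$.

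For general $f$, the functions $(1-\varsigma)u$ are bounded, because $|f|\le CH$. They are equicontinuous by (14). Along a sequence $\varsigma\to1$ they converge to a fixed function $c(f)H$. Every probability measure $\nu$ fixed by $L^*$ satisfies $\nu(f)=c(f)\nu(H)$, so there is at most one. Lemma 1 proves Theorem B. ∎

## 5. Proof of Theorem C

The sets $Y_\pm$ are disjoint, compact and invariant. Each is a copy of the frame bundle of $S$, so each carries an ergodic measure of entropy $n-2$. We will prove that
$$P(\varphi)\le n-2\quad\text{for large }\Lambda.\tag{15}$$

This implies the theorem. Both measures are then equilibrium states. Apply (15) also with some $c'\in(1,c)$ and a suitable $\Lambda'$, obtaining a potential $\varphi'$. For $\Lambda>\Lambda'$ we have $\varphi<\varphi'$ off $Y$, so every equilibrium state of $\varphi$ is supported on $Y$.

The same conclusions hold for any continuous potential that is at most $\varphi$ and vanishes on $Y$. For $n\ge5$ we may take $\gamma=2$ and use $-\chi(\Lambda\operatorname{dist}(\cdot,Y)^2)$, where $\chi$ is smooth, $\chi(0)=0$ and $\min(c,t)\le\chi(t)\le c$ for $t\geq0$. This potential is smooth when $\Lambda$ is large.

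Write $\varphi_t=\int_0^t\varphi\circ\mathcal F^{t'}dt'$. Bowen balls of length $t$ and radius $\epsilon$ have volume at least $c_\epsilon e^{-dt}$. Comparing a sum over a separated set with an integral gives
$$P(\varphi)\le d+\limsup_{t\to\infty}\frac1t\log\int e^{\varphi_t}\,d\mathrm{vol}.\tag{16}$$

Identify the universal cover with the half-space $\{(u,y):u\in\mathbb R^d,\ y>0\}$, in such a way that the downward coordinate frames are positively oriented. Let $z_u$ be the downward coordinate frame at $(u,1)$. At time $t$ it is the downward coordinate frame at $(u,e^{-t})$. Horospherical translations preserve volume. By (16), it therefore suffices to prove, uniformly over all such identifications and all integers $t\geq1$, that
$$\int_{|u|\le1}e^{\varphi_t(z_u)}\,du\le C(t+1)e^{-t}.\tag{17}$$

### Geometry of a visit

Choose $\epsilon_1>0$ so that distinct lifts of $S$ are more than $2\epsilon_1$ apart. A *visit* is a maximal time interval during which a geodesic is within distance $\epsilon_1$ of $S$. Each visit belongs to one lift.

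If this lift is a hemisphere with centre $o$ and radius $R$, the hyperbolic sine of the signed distance to it is
$$F(u,y)=\frac{|u-o|^2+y^2-R^2}{2Ry}.$$
Suppose that the vertical geodesic over $u$ enters at height $y_1$ and leaves at height $y_2\ge0$. Solving $|F|=\sinh\epsilon_1$ gives
$$y_1y_2=\big||u-o|^2-R^2\big|,\qquad y_1\pm y_2=2R\sinh\epsilon_1$$
for one choice of sign. If the visit has duration at least $1$, it follows that
$$R\asymp y_1,\qquad\big||u-o|-R\big|\le Cy_2.\tag{18}$$

Along this orbit, $dF(e_i)=(u-o)_i/R$ for $1\le i\le d$. For $i<d$, the functions $dF(e_i)$ are smooth on frames near $S$ and vanish on $Y$. Hence, throughout the visit,
$$\operatorname{dist}(\mathcal F^tz_u,Y)\ge c_2\,\omega,\qquad\text{where }\ \omega=R^{-1}\big|\big((u-o)_1,\dots,(u-o)_{d-1}\big)\big|,\tag{19}$$
and $c_2>0$ is a fixed constant.

Call a visit *long* if its duration is at least $\ell_0$, a large integer chosen below. A frame sufficiently close to $Y$ lies in a long visit. So for large $\Lambda$ we have $\varphi=-c$ outside long visits, and also $\Lambda c_2^\gamma\ge1$. The constants below do not depend on $\ell_0$ or $\Lambda$.

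### A renewal inequality

Call a frame *fresh* if no visit of its orbit contains $[-1,0]$. Let $I(t)$ be the supremum, over all identifications, of the integral in (17) restricted to fresh $z_u$. We split this integral according to the first long visit that meets $[0,t]$.

Orbits with no such visit contribute at most $Ce^{-ct}$.

Otherwise the visit starts in $[i,i+1)$ for some integer $i\ge-1$. Its lift is a hemisphere, since visits to vertical planes start at $-\infty$. By (18), its radius is comparable to $e^{-i}$. There are $O(e^{di})$ possible lifts: the possible entry points are covered by that many hyperbolic unit balls, and each ball is near only boundedly many lifts.

Suppose first that the visit lasts until time $t$ or later. By (18), the possible $u$ for one lift have volume $O(e^{-(d-1)i}e^{-t})$. Their weight is at most $e^{-ci}$. Since $c>1$, these orbits contribute at most
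$$Ce^{-t}\sum_{i\ge-1}e^{-(c-1)i}\le Ce^{-t}.$$

In the remaining case the visit ends in $[i+\ell-1,i+\ell)$, where $\ell\ge\ell_0$ and $i+\ell\le t$. At time $i+\ell$ the frame is fresh again. Put $\delta=e^{-i-\ell}$. Since $\gamma<d-1$, we can fix $a$ with
$$\frac1{d-1}<a<\frac1\gamma.$$
For one lift, (18) confines $u$ to the $C\delta$-neighbourhood of a sphere of radius comparable to $e^{-i}$. We split this set in two.

- The part where $\omega\le\ell^{-a}$ is covered by $C\ell^{-a(d-1)}e^{(d-1)\ell}$ balls of radius $\delta$. On it, $e^{\varphi_{i+\ell}}\le e^{-ci}$.
- The rest is covered by $Ce^{(d-1)\ell}$ such balls. On it, (19) gives $e^{\varphi_{i+\ell}}\le Ce^{-ci}\exp(-\ell^{1-a\gamma})$.

On each ball, rescaling by a similarity bounds the integral of the remaining weight by $\delta^dI(t-i-\ell)$. Put
$$b_\ell=\ell^{-a(d-1)}+\exp(-\ell^{1-a\gamma}).$$
This sequence is summable by the choice of $a$. Adding all the contributions gives
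$$I(t)\le Ce^{-t}+C\sum_{\substack{i\ge-1,\ \ell\ge\ell_0\\ i+\ell\le t}}e^{-ci}e^{-\ell}b_\ell\,I(t-i-\ell).$$
Thus $J(t)=e^tI(t)$ satisfies
$$J(t)\le C+C\Big(\sum_{i\ge-1}e^{-(c-1)i}\Big)\Big(\sum_{\ell\ge\ell_0}b_\ell\Big)\max_{t'<t}J(t').$$
Choose $\ell_0$ so that the coefficient of the maximum is at most $1/2$. Induction gives $I(t)\le Ce^{-t}$.

Finally, consider frames $z_u$ that are not fresh. Let $j\ge1$ be the first integer time at which the frame is fresh, and put $j=t$ if there is no such time before $t$. A single visit then contains $[-1,j-1]$, and it belongs to one of $O(1)$ lifts. By (18), or directly for a vertical plane, $u$ is within $O(e^{-j})$ of the boundary of that lift. These $u$ are covered by $O(e^{(d-1)j})$ balls of radius $e^{-j}$. They contribute at most $Ce^{-j}I(t-j)\le Ce^{-t}$ when $j<t$, and at most $Ce^{-t}$ when $j=t$. Summing over $j$ proves (17), and hence (15). ∎
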